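\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Equivalence of ballisticity conditions for random walk\\ in random environment: a one-step proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a nearest neighbour random walk on $\Z^d$, $d\ge2$, whose environment is i.i.d.\ and uniformly elliptic. Drewitz and Ram\'\i rez showed that Sznitman's condition $(T)_\gamma$ is equivalent to $(T')$ when $\gamma$ exceeds a constant $\gamma_d\in(0.366,0.388)$, and with Berger they later removed this restriction. We give a short, self-contained proof for all $\gamma\in(0,1)$. It consists of a union bound on the number of bad layers in a finite set and one comparison with a birth and death chain. It needs no effective criterion, no regeneration times and no induction over scales.
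\end{abstract}

\section{Introduction}

We give an elementary proof that the ballisticity conditions $(T)_\gamma$, $\gamma\in(0,1)$, for random walk in random environment are all equivalent. Let $d\ge 2$, write $|\cdot|$ for the Euclidean norm, and put $\mathcal E:=\{e\in\Z^d:|e|=1\}$. An \emph{environment} $\omega$ assigns to each site $x\in\Z^d$ a probability vector $(\omega(x,e))_{e\in\mathcal E}$. The \emph{quenched law} $P_{x,\omega}$ is the law of the Markov chain $(X_n)_{n\ge0}$ which starts at $x$ and steps from $y$ to $y+e$ with probability $\omega(y,e)$. Throughout, the vectors $\omega(x,\cdot)$ are i.i.d.\ under a measure $\P$, and they are \emph{uniformly elliptic}: for some $\kappa\in(0,1/2]$,
\begin{equation}\label{UE}
\omega(x,e)\ge\kappa\quad\text{for all }x\in\Z^d,\ e\in\mathcal E,\qquad \P\text{-a.s.}
\end{equation}
The \emph{annealed law} is $P_x:=\int P_{x,\omega}\,d\P$. For $U\subset\Z^d$ let $T_U:=\inf\{n\ge0:X_n\notin U\}$. By \eqref{UE}, this time is a.s.\ finite if $U$ is a finite set or a slab.

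For $l\in\Sph$ and $b,L>0$ put
$$
U_{l,b,L}:=\{x\in\Z^d:-bL<x\cdot l<L\},\qquad
q_{l,b}(L):=P_0\big(X_{T_{U_{l,b,L}}}\cdot l<0\big).
$$
Given $\gamma\in(0,1]$, \emph{condition $(T)_\gamma|l$} asks for a neighbourhood $V$ of $l$ in $\Sph$ such that
\begin{equation}\label{Tgamma}
\limsup_{L\to\infty}L^{-\gamma}\log q_{l',b}(L)<0\qquad\text{for all } l'\in V,\ b>0.
\end{equation}
\emph{Condition $(T')|l$} means that $(T)_\gamma|l$ holds for every $\gamma\in(0,1)$, and $(T)|l$ stands for $(T)_1|l$.

These conditions are due to Sznitman \cite{Sz01,Sz02}, who showed that $(T')$ yields a law of large numbers with nonzero velocity and a central limit theorem. He conjectured that each $(T)_\gamma$ implies $(T')$, and proved this for $\gamma>1/2$. The main theorem of Drewitz and Ram\'\i rez \cite{DR11} extends the range to
$$
\gamma>\gamma_d:=\frac{\sqrt{3d^2-d}-d}{2d-1}.
$$
All $\gamma\in(0,1)$ were reached in \cite{DR12} for $d\ge4$, and by Berger, Drewitz and Ram\'\i rez \cite{BDR14} for $d\ge2$. The latter paper needs only polynomial decay of degree larger than $15d+5$. Guerra and Ram\'\i rez \cite{GR20} then showed that $(T')$ implies $(T)$, and the preprint \cite{Gu20} uses a multiscale scheme to lower the polynomial degree to $d-1$. Very recently, directional transience was shown to imply ballisticity \cite{OAI26} and condition $(T)$ \cite{RRSW26}. The second of these results relies on \cite{BDR14} and \cite{GR20}.

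The proofs in \cite{Sz02,DR11,DR12,BDR14} all pass through Sznitman's \emph{effective criterion}, a bound on a fractional moment of a ratio of quenched exit probabilities from a box. In \cite{DR11,DR12,BDR14} the criterion is verified by decomposing this moment and estimating the probability of atypical quenched exits. Condition $(T')$ is then derived from the criterion by the induction over scales of \cite{Sz02}. Our aim is a direct proof of the following statement, which contains the theorem of \cite{DR11} and is Corollary 1.7 of \cite{BDR14}.

\begin{thm}\label{main}
Let $d\ge2$, $l\in\Sph$ and $\gamma\in(0,1)$. Then $(T)_\gamma|l$ holds if and only if $(T')|l$ holds.
\end{thm}

\begin{remark}\label{rem}
The same argument gives $(T')|l$ if \eqref{Tgamma} is weakened to $q_{l',b}(L)=O(L^{-M})$ for some fixed $M>2d$; see the end of subsection \ref{sec:proof}. It does not give $(T)|l$.
\end{remark}

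The idea is to cut a region of diameter of order $L$ into layers of width $r$, where $r$ is a small power of $L$. A layer is bad if it contains a site from which the walk is not likely to advance by $r$. With high probability there is no bad layer at all, so by independence the probability of seeing more than $k$ bad layers is exponentially small in $k$. To backtrack a distance $L$, the walk has to cross about $L/r$ layers. Each good layer reduces our bound on its chance of doing so by a factor $2$, and each bad layer increases it by a factor at most $e^{O(r)}$. We can therefore afford $k$ of order $L/r^2$, which is almost $L$.

The individual tools are known. The supermartingale in Lemma \ref{quenched} is a version of the one in the proof of Proposition 2.1 of \cite{Sz02}, which is also used in \cite{GR20}. Defining bad regions through Markov's inequality and counting disjoint ones is standard, see \cite{Sz01,BDR14}. Tilted slabs are used to control exits from bounded sets in \cite{Sz02,BDR14}. The simplification comes from two choices. First, we feed the supermartingale with the \emph{number} of bad layers instead of with moments of exit ratios, and then a single change of scale suffices. Second, we use tilted directions on the large scale too, so that lateral exits need no estimate of their own. No result from these papers is assumed.

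In section \ref{sec:prelim} we compare slabs with truncated cones, state the backtracking estimate (Lemma \ref{key}) and deduce Theorem \ref{main}. Section \ref{sec:back} contains the proof of Lemma \ref{key}.

\section{Preliminaries and proof of Theorem \ref{main}}\label{sec:prelim}

Fix an open set $V\subset\Sph$. To each $l\in V$ attach a number $\delta=\delta(l)\in(0,1/d]$ so small that the $2d$ tilted directions
$$
l_e:=\frac{l+\delta e}{|l+\delta e|},\qquad e\in\mathcal E,
$$
belong to $V$. For $l\in\Sph$ and $L>0$, define the backtracking time
$$
H^l_L:=\inf\{n\ge0:X_n\cdot l\le -L\}.
$$

\subsection{Slabs and truncated cones}

For $l\in V$ and $b,L>0$ consider the truncated cone
$$
C_{l,b,L}:=\{x\in\Z^d:\ \delta|x|_\infty-bL<x\cdot l<L\}.
$$
It contains $0$, and with $K=K(l,b):=d(1+b)/\delta$ we have
\begin{equation}\label{contained}
C_{l,b,L}\subset U_{l,b,L}\cap\{x:|x|<KL\}.
\end{equation}

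\begin{lem}\label{cone}
Let $l\in V$, $b,L>0$ and $C:=C_{l,b,L}$. Then
$$
q_{l,b}(L)\ \le\ P_0(X_{T_C}\cdot l<L)\ \le\ \sum_{e\in\mathcal E}P_0\big(H^{l_e}_{bL/2}\le T_C\big)\ \le\ \sum_{e\in\mathcal E}q_{l_e,\,b/(2K)}(KL).
$$
\end{lem}

\begin{proof}
If $X_{T_C}\cdot l\ge L$, then by \eqref{contained} the walk leaves $U_{l,b,L}$ at time $T_C$, on the positive side. This gives the first inequality.

Suppose that $x\notin C$ and $x\cdot l<L$, and choose $e\in\mathcal E$ with $x\cdot e=-|x|_\infty$. Then $x\cdot(l+\delta e)\le -bL$, and hence $x\cdot l_e\le -bL/2$. Taking $x=X_{T_C}$ gives the second inequality.

Finally, on $\{H^{l_e}_{bL/2}\le T_C\}$ the walk reaches $\{x\cdot l_e\le -bL/2\}$ before $\{x\cdot l_e\ge KL\}$, again by \eqref{contained}. This gives the third inequality.
\end{proof}

\subsection{Backtracking inside a finite set}

For $l\in V$ and an integer $r\ge2$ put
$$
D_{l,r}:=C_{l,1/2,r},\qquad \varepsilon_l(r):=P_0\big(X_{T_{D_{l,r}}}\cdot l<r\big).
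$$
The next lemma turns a modest bound on $\varepsilon_l(r)$ into a strong bound on backtracking. We write $|Q|$ for the cardinality of a set $Q$, and $c:=(12d\log_2(1/\kappa))^{-1}$.

\begin{lem}\label{key}
Let $l\in V$, let $r\ge2$ be an integer, and let $Q\subset\Z^d$ be a finite set containing $0$. If $6|Q|\,\varepsilon_l(r)\le1$, then for every $L>0$,
$$
P_0(H^l_L\le T_Q)\le 9\cdot2^{-cL/r^2}.
$$
\end{lem}

The proof is given in section \ref{sec:back}.

\subsection{Proof of Theorem \ref{main}}\label{sec:proof}

By definition, $(T')|l$ implies $(T)_\gamma|l$. Conversely, assume $(T)_\gamma|l$, and take for $V$ an open neighbourhood of $l$ on which \eqref{Tgamma} holds. The last two inequalities of Lemma \ref{cone}, with $b=1/2$, show that for each $u\in V$ and each $M>0$,
\begin{equation}\label{seed}
\varepsilon_u(r)=O(r^{-M})\qquad\text{as }r\to\infty.
\end{equation}
Fix $\beta\in(0,1)$, $u\in V$ and $b>0$, and set
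$$
Q:=C_{u,b,L},\qquad r:=\lceil L^{(1-\beta)/2}\rceil .
$$
By \eqref{contained}, $|Q|=O(L^d)$. Apply \eqref{seed} to the $2d$ directions $u_e\in V$, with $M>2d/(1-\beta)$. For all large $L$ we obtain $6|Q|\,\varepsilon_{u_e}(r)\le1$ for every $e\in\mathcal E$, and also $4\le r^2\le4L^{1-\beta}$. The first two inequalities of Lemma \ref{cone}, followed by Lemma \ref{key}, now give
$$
q_{u,b}(L)\le\sum_{e\in\mathcal E}P_0\big(H^{u_e}_{bL/2}\le T_Q\big)\le 18d\cdot 2^{-cbL^\beta/8}.
$$
Since $u\in V$ and $b>0$ were arbitrary, $(T)_\beta|l$ holds. Since $\beta\in(0,1)$ was arbitrary, so does $(T')|l$. \qed

\medskip
Under the hypothesis of Remark \ref{rem}, Lemma \ref{cone} gives \eqref{seed} for the one value $M>2d$. The argument above then proves $(T)_\beta|l$ for $0<\beta<1-2d/M$, and Theorem \ref{main} upgrades this to $(T')|l$.

\section{Backtracking estimates}\label{sec:back}

In this section we prove Lemma \ref{key}. Subsection \ref{sec:quenched} bounds the quenched backtracking probability in terms of the number of bad layers, subsection \ref{sec:count} bounds that number, and subsection \ref{sec:end} combines the two estimates.

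Fix $l$, $r$ and $Q$ as in the lemma, and write $D:=D_{l,r}$. For $x\in\Z^d$ let
$$
h(x):=\lfloor x\cdot l/r\rfloor,\qquad
p(x):=P_{x,\omega}\big((X_{T_{x+D}}-x)\cdot l\ge r\big).
$$
We call $\{x:h(x)=i\}$ the \emph{layer} $i$. A site $x$ is \emph{bad} if $p(x)<2/3$, and a layer is \emph{bad} if it contains a bad site belonging to $Q$. Let $N=N(\omega)$ be the number of bad layers, which is at most $|Q|$.

\subsection{Comparison with a birth and death chain}\label{sec:quenched}

\begin{lem}\label{quenched}
For every environment satisfying the bound in \eqref{UE} and every $L>0$,
$$
P_{0,\omega}(H^l_L\le T_Q)\le 8\cdot2^{-L/r}\,(2\kappa^{-dr})^{N}.
$$
\end{lem}

\begin{proof}
Put $n:=\lfloor L/r\rfloor-1$. We may assume $n\ge1$, as otherwise the right-hand side exceeds $1$.

Choose $e\in\mathcal E$ with $e\cdot l=|l|_\infty$, so that $e\cdot l\ge1/d\ge\delta$. The straight path $0,e,2e,\dots$ stays in $D$ until it reaches $\{y\cdot l\ge r\}$, and this takes at most $dr$ steps. Hence $p(x)\ge\kappa^{dr}$ for all $x$. Setting $\rho_i:=\kappa^{-dr}$ if layer $i$ is bad and $\rho_i:=1/2$ otherwise, we get
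\begin{equation}\label{odds}
1-p(x)\le\rho_{h(x)}\,p(x)\qquad\text{for all }x\in Q.
\end{equation}
For $i\ge-n$ define
$$
\pi_i:=\prod_{-n<m\le i}\rho_m,\qquad f(i):=\sum_{j\ge i}\pi_j,
$$
with $\pi_{-n}=1$. Since $\pi_i\le2^{-(n+i)}(2\kappa^{-dr})^N$, the function $f$ is finite. It is positive and decreasing, and
\begin{equation}\label{fbounds}
f(-n)\ge1,\qquad f(0)\le2^{1-n}(2\kappa^{-dr})^N\le8\cdot2^{-L/r}(2\kappa^{-dr})^N.
\end{equation}

We observe the walk at its successive exits from translates of $D$. Let
$$
\sigma_0:=0,\qquad\sigma_{j+1}:=\inf\{m>\sigma_j:X_m\notin X_{\sigma_j}+D\},\qquad Y_j:=X_{\sigma_j}.
$$
By the strong Markov property, $(Y_j)$ is a Markov chain under the quenched law. Every $y\in D$ satisfies $y\cdot l>-r/2$, and $r/2+1\le r$, so
\begin{equation}\label{step}
(X_m-Y_j)\cdot l>-r\qquad\text{for }\sigma_j\le m\le\sigma_{j+1}.
\end{equation}
Thus in one step $h(Y_j)$ never drops by more than $1$, and it rises by at least $1$ with conditional probability at least $p(Y_j)$. For $x\in Q$ with $i:=h(x)>-n$, the monotonicity of $f$ and \eqref{odds} give
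$$
E_{x,\omega}f(h(Y_1))-f(i)\le(1-p(x))\,\pi_{i-1}-p(x)\,\pi_i
=\pi_{i-1}\big(1-p(x)-\rho_i\,p(x)\big)\le0.
$$
Let $\tau:=\inf\{j\ge0:Y_j\notin Q\text{ or }h(Y_j)\le-n\}$. Then $h(Y_{j\wedge\tau})\ge-n$ for all $j$, and $f(h(Y_{j\wedge\tau}))$ is a nonnegative supermartingale under $P_{0,\omega}$. By the maximal inequality and $f(-n)\ge1$,
\begin{equation}\label{maximal}
P_{0,\omega}\big(\tau<\infty,\ h(Y_\tau)=-n\big)\le f(0).
\end{equation}

On the event $\{H^l_L\le T_Q\}$, let $j$ be such that $\sigma_j<H^l_L\le\sigma_{j+1}$. Then $Y_0,\dots,Y_j\in Q$, and $Y_j\cdot l<-L+r\le-nr$ by \eqref{step}. Hence $\tau\le j$ and $h(Y_\tau)=-n$. The lemma follows from \eqref{maximal} and \eqref{fbounds}.
\end{proof}

\subsection{The number of bad layers}\label{sec:count}

\begin{lem}\label{count}
If $6|Q|\,\varepsilon_l(r)\le1$, then $\P(N>3t)\le2^{-t}$ for every $t\ge0$.
\end{lem}

\begin{proof}
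By translation invariance, $\E[1-p(x)]=\varepsilon_l(r)$. Markov's inequality shows that each site is bad with probability at most $3\varepsilon_l(r)$.

Let $k:=\lfloor t\rfloor+1$. If $N>3t$, then some residue class modulo $3$ contains the indices of at least $k$ bad layers. So there are bad sites $x_1,\dots,x_k\in Q$ with $|(x_i-x_j)\cdot l|>2r$ for $i\ne j$. For any fixed $k$-tuple with this spacing, the sets $x_i+D$ are disjoint, because $D\subset\{y:|y\cdot l|<r\}$. As $p(x_i)$ depends only on the environment in $x_i+D$, the events $\{x_i\text{ is bad}\}$ are independent. Summing over the at most $|Q|^k$ tuples,
\[
\P(N>3t)\le\big(3|Q|\,\varepsilon_l(r)\big)^k\le2^{-k}\le2^{-t}.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{sec:end}

Take $t:=cL/r^2$, and note that $t\le L/(2r)$. Since $2\kappa^{-dr}\le\kappa^{-2dr}$, the choice of $c$ gives
$$
(2\kappa^{-dr})^{3t}\le\kappa^{-6drt}=2^{L/(2r)}.
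$$
Using Lemma \ref{quenched} on $\{N\le3t\}$ and Lemma \ref{count} on its complement, we conclude that
$$
P_0(H^l_L\le T_Q)\le8\cdot2^{-L/(2r)}+2^{-t}\le9\cdot2^{-t}.
$$
This proves Lemma \ref{key} and completes the proof of Theorem \ref{main}. \qed

\end{document}
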